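# Field-independent cancellation of infrasound Newtonian noise in tensor gravitational-wave detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground-based gravitational-wave (GW) detection near 0.1 Hz requires that Newtonian noise from infrasound be reduced by about five orders of magnitude. Wiener filtering of tensor channels and microphones has been calculated to give about three, for an isotropic sound field and a pointlike detector at the surface. We construct a filter that reaches any prescribed suppression $\epsilon$ for every sound wave. It allows for the depth and baseline of the detector and for arbitrary stratification of a windless atmosphere over flat, rigid ground. It needs neither the statistics of the sound field nor the direction of the GW. The filter combines horizontal strain measured at $O(\ln(1/\epsilon))$ depths with pressure measured at $O(\ln^3(1/\epsilon))$ positions. In contrast, we prove that a single buried tensor detector needs at least $\epsilon^{-1/2+o(1)}$ positions, even with the Wiener filter. We also prove that the vertical shear components of the strain admit no such compact cancellation. An explicit design with four depths has a guaranteed leakage below $6\times10^{-6}$ at 0.1 Hz.

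## I. Introduction

Density fluctuations of the ground and the air exert gravitational forces on the test masses of a GW detector. Below 1 Hz, this Newtonian noise (NN) exceeds the sensitivity goals of terrestrial detectors by about $10^3$ for Rayleigh waves and $10^5$ for infrasound [1]. The second is the harder problem. Atmospheric NN has been modeled in increasing detail [2–6], but the confinement of microphones to the ground is still counted as an obstacle to its subtraction [7].

Harms and Paik [8] showed that a detector measuring the full strain tensor has an advantage. For a GW of known direction, they combined the signal-free tensor channels with 15 microphones in a Wiener filter. The resulting suppression, about $10^{-3}$ [9], was adopted for the superconducting detector SOGRO [10] and is the best result for such detectors that we know of. Their calculation assumes a stationary, isotropic field in a uniform atmosphere, and its residual stays above the sensor-noise limit. They attributed this to information that a planar array cannot obtain about a three-dimensional field. They left open the effects of the depth and size of the detector.

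Several earlier ideas are related to ours. Creighton [2] used reflection in the ground to compute the horizontal force on a test mass at the surface. Harms and Venkateswara [11] cancel seismic NN with a local derivative of the wave field, the ground tilt. Gradiometer arrays have been proposed to average NN horizontally [12] and to separate seismic NN by its depth profile [13]. We use a vertical array for another purpose. It converts the NN into a form that depends only on the pressure near the detector.

Section II defines the strain channels. Section III shows that the surface pressure determines infrasound NN exactly, whatever the stratification. Section IV constructs the filter and proves the lower bounds, and Section V discusses the limits of the model. All numbers quoted for our filter are evaluations of analytical expressions.

## II. Horizontal channels of tensor detectors

As in [8], a perturbation $\delta\phi$ of the gravity potential produces the strain $h_{ij}=\omega^{-2}\partial_i\partial_j\delta\phi$. We call two test masses at equal depth and separation $L$ an *arm*. An arm along $x$ measures the average of $h_{xx}$ between its masses.

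Arms in three different directions determine the horizontal block of a uniform strain tensor. The four masses in the horizontal plane of SOGRO provide such arms. Let a GW propagate at polar angle $\theta$, and let horizontal axes 1 and 2 point along and across its azimuth. Then

$$
h_{22}=-h_+,\qquad h_{12}=\cos\theta\,h_\times . \tag{1}
$$

Three clean arm directions therefore give $h_+$ over the whole sky and $h_\times$ everywhere off the horizon. The directions are cleaned separately, with no reference to the GW, so we treat only an arm along $x$.

A *stack* consists of identical arms placed vertically above one another at depths $t_i$. Their outputs $h_i$ are added with weights $a_i$. If $\sum_i a_i=1$, the stack has the GW response of one arm. Independent instrument noise of the arms is multiplied by $(\sum_i a_i^2)^{1/2}$.

## III. Newtonian noise from infrasound in a stratified atmosphere

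Let air at rest, with any density profile $\rho_0(z)$, fill $z>0$ above rigid ground. Write $\vec m=\rho_0\vec\xi$, where $\vec\xi$ is the displacement of the air. Linearized conservation of mass and momentum in the gravity field $g$ gives

$$
\delta\rho=-\nabla\cdot\vec m,\qquad \omega^2\vec m=\nabla\delta p+g\,\delta\rho\,\vec e_z,\qquad m_z|_{z=0}=0 . \tag{2}
$$

As in Lighthill's acoustic analogy [14], we will not need an equation of state.

Consider a bounded solution proportional to $e^{i\vec q\cdot\vec\varrho}$, where $\vec\varrho=(x,y)$ and $\vec q=q(\cos\alpha,\sin\alpha)$ with $q>0$. Let $p$ be its pressure amplitude at the ground, and define $I[F]=\int_0^\infty e^{-qz}F\,dz$. Two integrations by parts give

$$
I[\delta\rho]=\frac{q^2}{\omega^2}I[\delta p]-qI[m_z],\qquad
\omega^2I[m_z]=-p+qI[\delta p]+gI[\delta\rho].
$$

The unknown $I[\delta p]$ cancels, leaving $I[\delta\rho]=qp/(\omega^2+gq)$. Below the air, the potential is $-(2\pi G/q)e^{qz}I[\delta\rho]$. Hence

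$$
\delta\phi=-\frac{2\pi G\,p}{\omega^2+gq}\,e^{qz}e^{i\vec q\cdot\vec\varrho},\qquad z\le0 . \tag{3}
$$

The surface pressure thus contains all the information needed for cancellation. For $g=0$, Eq. (3) is the formula of [8], with $p$ twice the incident amplitude. For $\omega\to0$, it gives the attraction $2\pi Gp/g$ used in barometric corrections of gravimeters. Intermediate cases have been studied for particular acoustic-gravity wave models [15].

At depth $d$ below the origin, the strain is

$$
h_{ij}=Ap\,q^2f_d(q)\,n_in_j,\qquad f_d(q)=\frac{e^{-qd}}{1+bq}, \tag{4}
$$

where

$$
A=\frac{2\pi G}{\omega^4},\qquad b=\frac{g}{\omega^2},\qquad \vec n=(\cos\alpha,\sin\alpha,-i).
$$

For horizontally propagating sound, $bq$ is 0.046 at 0.1 Hz and 0.46 at 10 mHz. Stratification is therefore far from negligible at the accuracy required.

Equation (4) also shows where the difficulty lies. The response of a finite microphone array is an analytic function of $(q_x,q_y)$, whereas $q=|\vec q\,|$ is singular at the origin. Odd powers of $q$ occur in $h_{xz}$ and $h_{yz}$ even at the surface. Through $f_d=1-(d+b)q+\dots$, depth and stratification introduce them into all other components. The stack will remove them from the horizontal ones.

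## IV. Newtonian-noise cancellation

We assume that the surface pressure consists of waves with $q\le k=\omega/c$, where $c$ is the lowest horizontal phase speed. The cleaned channel is

$$
y=\sum_i a_ih_i-A\sum_s w_s\,p(\vec\varrho_s).
$$

A wave of amplitude $p$ contributes $ApE(\vec q\,)$ to it, with

$$
E(\vec q\,)=q_x^2\,\mathrm{sinc}(q_xL/2)\sum_i a_if_{t_i}(q)-\sum_s w_se^{i\vec q\cdot\vec\varrho_s}, \tag{5}
$$

where $\mathrm{sinc}\,x=\sin x/x$. Our reference level is $Apq_x^2$, the NN of a short arm at the surface in the model of [8]. We say that the *leakage* is at most $\epsilon$ if

$$
|E(\vec q\,)|\le\epsilon\,q_x^2\qquad\text{for all }q\le k . \tag{6}
$$

This condition holds wave by wave and involves no statistics.

The main result is the following. Fix $k$, $L$, $b$, a minimum depth $d>0$, and a design parameter $X\in(0,\pi)$. Write $\ell=\ln(1/\epsilon)$.

*For every sufficiently small $\epsilon$, there is a filter with unit GW response and leakage at most $\epsilon$. It uses $O(\ell)$ arms at depths between $d$ and $O(\ell)$, with $\sum_i|a_i|=O(\ell^2\ln\ell)$. It uses $O(\ell^3)$ microphone positions within a distance $O(\ell)$, with*

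$$
W\equiv k^{-2}\sum_s|w_s|\le(1+\epsilon)(\pi/X)^2 . \tag{7}
$$

The implied constants depend only on the fixed parameters. The proof occupies Sections IV A and IV B.

Equation (7) controls the sensor noise. Let each microphone have independent noise of amplitude $\sigma=1/\mathrm{SNR}$ relative to the surface pressure. Place $\lceil N|w_s|/(Wk^2)\rceil$ microphones at position $s$ and average them. This takes at most $N$ microphones plus one per position. Their noise in $y$, in units of $Ap$, is at most $\sigma Wk^2/\sqrt N$.

To compare with [8], we use the isotropic field, in which $\vec q/k$ is the horizontal projection of a uniformly distributed unit vector. Then $\langle q_x^4\rangle=k^4/5$. Let $r$ be the amplitude of leakage and microphone noise together, relative to the reference level. Our filter has

$$
r^2\le\epsilon^2+5W^2\sigma^2/N . \tag{8}
$$

### A. Detector at the surface

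We begin with the setting of [8], where $d=b=L=0$. One arm suffices, and the array must reproduce $q_x^2$. We use a finite-difference formula tapered with Dolph's Chebyshev window [16]. With $T_M$ the Chebyshev polynomial, set

$$
K(x)=T_M\!\left(\frac{2\sin^2(x/2)}{\sin^2(X/2)}-1\right)=\sum_{|n|\le M}K_ne^{inx}.
$$

Then $|K|\le1$ on $[0,X]$, and $K$ increases from 1 on $[X,\pi]$.

To find the mean $K_0$, average the generating function of the $T_M$ over $x$. With $\zeta=2/\sin^2(X/2)-1>1$, this gives

$$
\sum_{M\ge0}K_0^{(M)}v^M=\frac12+\frac{1-v}{2\sqrt{1-2\zeta v+v^2}} .
$$

In terms of Legendre polynomials, for $M\ge1$,

$$
\epsilon_M\equiv\frac1{K_0}=\frac{2}{P_M(\zeta)-P_{M-1}(\zeta)}\le\frac{2}{(\zeta-1)\zeta^{M-1}} . \tag{9}
$$

The inequality uses $P_M\ge\zeta P_{M-1}$, which follows by induction from the Legendre recurrence. We take $M$ large enough that $\epsilon_M\le1$, and define

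$$
\tau(x)=\sum_{0<|n|\le M}\frac{2K_n}{K_0n^2}\,(e^{inx}-1)\equiv\sum_{|n|\le M}\tau_ne^{inx}. \tag{10}
$$

Since $\tau''=2-2\epsilon_MK$ and $\tau(0)=\tau'(0)=0$,

$$
|\tau(x)-x^2|\le\epsilon_Mx^2\qquad\text{for }|x|\le X . \tag{11}
$$

Place $2M+1$ stations at $x=n\Delta$ along the arm direction, with $\Delta=X/k$ and weights $\tau_n/\Delta^2$. By Eq. (11), the leakage is at most $\epsilon_M$.

It remains to bound the weights. On $[0,X]$ we have $\tau''\ge0$, so $\tau'\ge0$. On $[X,\pi]$ the function $\tau'$ is concave and ends at $\tau'(\pi)=0$, so it stays nonnegative. Together with $K\ge-1$, this gives $0\le\tau\le(1+\epsilon_M)x^2$ on $[-\pi,\pi]$, and hence $0\le\tau_0\le(1+\epsilon_M)\pi^2/3$.

For $n\ne0$, the inequality $K+1\ge0$ implies $|K_n|\le K_0+1$, so $|\tau_n|\le2(1+\epsilon_M)/n^2$. Summation and Parseval's identity yield

$$
\sum_n|\tau_n|\le(1+\epsilon_M)\pi^2,\qquad \sum_n\tau_n^2\le(1+\epsilon_M)^2\frac{\pi^4}{5}. \tag{12}
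$$

The first bound is Eq. (7). The second shows that a single microphone per station gives

$$
r^2\le\epsilon_M^2+(1+\epsilon_M)^2(\pi/X)^4\sigma^2 .
$$

| $X$ | Stations | Leakage at most | $r$ at most, for $\sigma=10^{-4}$ |
|---|---|---|---|
| $\pi/2$ | 15 | $1/19825$ | $4.1\times10^{-4}$ |
| $\pi/2$ | 19 | $1/598417$ | $4.1\times10^{-4}$ |
| $2\pi/3$ | 29 | $4.1\times10^{-6}$ | $2.3\times10^{-4}$ |

The first row has the microphone number and SNR used in [8], and its residual is already dominated by sensor noise. It serves only one arm direction, however, whereas the rings of [8] serve all azimuths.

The logarithmic number of stations is optimal at bounded $W$. Turán's lemma [17] states that a sum $F$ of $n$ exponentials with real frequencies obeys $|F(x_0)|\le(Cx_0)^{n-1}\max_{|x|\le1}|F|$ for $x_0\ge1$, with an absolute constant $C$. For an array with $S$ positions, $F(x)=E(kx,0)/k^2$ is a limit of such sums with $n=S+3$. At $x_0=\sqrt{W+1}$ we have $|F|\ge1$. Therefore $\epsilon\ge(C\sqrt{W+1})^{-S-2}$.

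The noise factor is also nearly optimal. Setting $q_x=k$ in Eq. (6) gives $W\ge1-\epsilon$, which Eq. (7) approaches as $X\to\pi$.

### B. Buried detector

For a buried detector, we start from the identity

$$
2\sum_{j\ge0}(-1)^je^{-qd_j}=\mathrm{sech}(qd),\qquad d_j=(2j+1)d,\quad q>0 . \tag{13}
$$

The right-hand side is even in $q$. An infinite alternating stack therefore has no singularity at $\vec q=0$. We truncate this stack, correct it for stratification, and reproduce its response with microphones.

*Truncation.* We use the series acceleration of Cohen, Rodriguez Villegas and Zagier [18]. With $v=e^{-2qd}$, define $c_j$ by

$$
\sum_{j=0}^{J-1}c_jv^j=\frac{2}{1+v}\left[1-\frac{T_J(1-2v)}{T_J(3)}\right].
$$

All roots of $T_J(1-2v)$ are positive, so it equals $\sum_iQ_i(-v)^i$ with $Q_i>0$. Division gives $c_j=2(-1)^j\sum_{i>j}Q_i/\sum_iQ_i$, and thus $|c_j|\le2$. Since $|T_J(1-2v)|\le1$ on $[0,1]$,

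$$
\Big|\sum_jc_je^{-qd_j}-\mathrm{sech}(qd)\Big|\le\frac1{T_J(3)}\le\frac{2}{(3+\sqrt8)^J} \tag{14}
$$

for all $q\ge0$. A value $J=O(\ell)$ makes this $O(\epsilon)$. For $b=0$, these are the stack weights.

*Stratification.* For a function $F$ of depth, define

$$
\Lambda[F]=\sum_jc_j\,[F(d_j)-bF'(d_j)] .
$$

For $F(t)=e^{-qt}$, this equals $(1+bq)\sum_jc_je^{-qd_j}$. The prefactor cancels the denominator in Eq. (4).

To realize $\Lambda$ with arms, let $t_0,\dots,t_n$ be the Chebyshev nodes of $[d,d+Z]$, where $Z=2Jd$. Let $\lambda_i$ be their Lagrange polynomials, and set

$$
a_i=\Lambda[\lambda_i]. \tag{15}
$$

Then $\sum_ia_iF(t_i)=\Lambda[\tilde F]$, where $\tilde F$ is the interpolating polynomial of $F$. By Rolle's theorem, $\tilde F'$ interpolates $F'$ at $n$ points. For $F=e^{-qt}$ with $q\le k$, the interpolation remainders give

$$
|\Lambda[F-\tilde F]|\le2J\left[\frac{(kZ)^{n+1}}{(n+1)!}+bk\frac{(kZ)^n}{n!}\right].
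$$

This is $O(\epsilon)$ when $n$ is a sufficiently large multiple of $\ell$. Combining it with Eq. (14),

$$
\sum_ia_if_{t_i}(q)=\mathrm{sech}(qd)+O(\epsilon)\qquad\text{for }q\le k . \tag{16}
$$

To bound the weights, note that $\sum_i|a_i|=\Lambda[P]$, where $P$ interpolates the signs of the $a_i$. The Lebesgue constant of Chebyshev nodes gives $\max|P|=O(\ln n)$, and Markov's inequality gives $\max|P'|\le(2n^2/Z)\max|P|$ [19]. Hence

$$
\sum_i|a_i|\le2J\,(1+2bn^2/Z)\,O(\ln n)=O(\ell^2\ln\ell).
$$

*Microphones.* The product formula for $\cosh$ gives

$$
\mathrm{sech}(qd)=\prod_{j\ge0}\frac1{1+q^2/\kappa_j^2}=\big\langle e^{-q^2\Theta}\big\rangle,\qquad \kappa_j=\frac{(2j+1)\pi}{2d}.
$$

Here $\Theta$ is a sum of independent exponential random variables with means $\kappa_j^{-2}$. Thus $\mathrm{sech}(qd)$ is the Fourier transform of a mixture of planar Gaussians, which is a probability distribution. Its tails decay exponentially, because $\langle e^{\kappa x}\rangle=1/\cos(\kappa d)$ for $|\kappa|<\kappa_0$.

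Adding a uniformly distributed shift along the arm gives a probability distribution $\mu$ with transform $\mathrm{sinc}(q_xL/2)\,\mathrm{sech}(qd)$. Depth and baseline have become a positive average of the pressure, which does not increase $W$.

Restrict $\mu$ to a disc of radius $R=O(\ell)$ and renormalize it. This changes its transform by $O(\epsilon)$. By Tchakaloff's theorem [20], there is a probability distribution on at most $(n'+1)(n'+2)/2$ points of the disc with the same moments through degree $n'$. For $q\le k$, the two transforms differ by at most $2(kR)^{n'+1}/(n'+1)!$, which is $O(\epsilon)$ for some $n'=O(\ell)$. We call these $O(\ell^2)$ weighted points a *rosette* and denote their transform by $\hat\mu_0$.

Now replace each station of Section IV A by a rosette. The array has $O(\ell^3)$ positions and response $\Delta^{-2}\tau(q_x\Delta)\hat\mu_0(\vec q\,)$. Since $|\hat\mu_0|\le1$,

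$$
|E|\le q_x^2\Big[\big|\textstyle\sum_ia_if_{t_i}-\mathrm{sech}(qd)\big|+\big|\mathrm{sinc}(q_xL/2)\,\mathrm{sech}(qd)-\hat\mu_0\big|+\epsilon_M\Big]. \tag{17}
$$

Each term is $O(\epsilon)$, and Eq. (12) still bounds $W$. Finally, divide $y$ by $\sum_ia_i=\sum_jc_j=1+O(\epsilon)$ and rescale $\epsilon$ by a constant. This proves the main result.

The same positions serve a whole frequency band if they are chosen for its largest $k$ and $b$. The $w_s$ are then constant, and the $a_i$ are affine in $g/\omega^2$. The filter consists of fixed sums and time integrations and requires no training. Equation (8) refers to the top of the band, so lower frequencies need wider lines to keep the same relative microphone noise.

### C. An explicit design

At 0.1 Hz, take $k=1.85\times10^{-3}\,\mathrm{m}^{-1}$, $b=24.85$ m and $d=L=50$ m. Use four arms, at depths of 50, 150, 250 and 350 m.

With so few arms, it is simplest to interpolate directly in $u=1-e^{-2qd}$, which lies in $[0,0.169]$. The stack gives $\sum_ia_ie^{-qt_i}=e^{-qd}P(u)$, where $P$ is a cubic. Equation (16) requires it to approximate

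$$
\Gamma(u)=\frac{1-(b/2d)\ln(1-u)}{1-u/2}=\sum_{n\ge0}\gamma_nu^n,\qquad \gamma_0=1,\quad\gamma_n=\frac{\gamma_{n-1}}2+\frac{b}{2dn}.
$$

The recurrence gives $0<\gamma_n\le0.23$ for $n\ge4$, so $\Gamma^{(4)}/4!\le0.23/(1-u)^5$. Interpolation at the four Chebyshev nodes of $[0,0.169]$ then has an error of at most

$$
\frac{0.23}{0.831^5}\cdot\frac{0.169^4}{128}<3.7\times10^{-6}.
$$

This bounds the first term in Eq. (17). The weights are approximately $(2.66,\,-3.00,\,1.76,\,-0.42)$, and they multiply the instrument noise by 4.4.

For the rosette, take a central point of weight $7/10$ and a regular hexagon of radius $\sqrt{20/3}\,d\approx129$ m with weights $1/20$. The second and fourth moments of $\vec q\cdot\vec\varrho$ are $(qd)^2$ and $5(qd)^4$, as for $\mathrm{sech}(qd)$. The sixth moment is below the corresponding value $61(qd)^6$. The two Taylor remainders have the same sign, so the transforms differ by at most $61(kd)^6/720$.

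Two copies of this pattern, shifted by $\pm L/\sqrt{12}$, account for the baseline with the Gauss quadrature error $(kL)^4/4320$. The two errors together are below $10^{-7}$.

Finally, use the 19-station line of Section IV A, with a spacing of about 850 m and $\epsilon_M<1.7\times10^{-6}$. The array has 266 positions, and Eq. (17) gives

$$
\epsilon<5.5\times10^{-6}\quad\text{for every sound wave.} \tag{18}
$$

By Eq. (8), $r<10^{-5}$ is reached with fewer than 400 microphones of SNR $10^5$, or with fewer than 13,000 of SNR $10^4$. These counts are per arm direction and have not been optimized.

### D. Limits for a single tensor detector

We now bound what any filter of the type used in [8] can achieve in the isotropic field. Consider a pointlike tensor detector at depth $d$ and the output

$$
\sum_{ij}D_{ij}h_{ij}-A\sum_{s=1}^Sw_s\,p(\vec\varrho_s).
$$

The positions and weights are arbitrary. The tensor $D$ is complex, symmetric and traceless, with unit response to some GW. This class contains the Wiener filter.

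By Eq. (4), the NN response of the tensor channels is

$$
H=q^2f_d(q)\sum_{|m|\le2}D_me^{im\alpha}.
$$

The parts of $D$ with $|m|=0,1,2$ are orthogonal. They contribute $3/2$, $1$ and $1/4$ of their squared norms to $\sum_m|D_m|^2$. A polarization tensor has squared norm 2, so unit response implies $\|D\|^2\ge1/2$ and

$$
\sum_m|D_m|^2\ge1/8 . \tag{19}
$$

*Sensor noise.* Since $\langle q^4\rangle=8k^4/15$, the rms of $H$ is at least $f_d(k)k^2/\sqrt{15}$. Suppose the weights of $N$ individual microphones have Euclidean norm $w$. Their response is at most $\sqrt N\,w$, and their noise is $\sigma w$. Minimizing the residual over $w$ gives

$$
r\ge\frac{f_d(k)\,\sigma}{\sqrt{3(N+\sigma^2)}} . \tag{20}
$$

The noise term in Eq. (8) follows this limit to within a factor independent of $\epsilon$, $N$ and $\sigma\le1$.

*Number of positions.* The stronger restriction concerns $S$.

*Let $d+b>0$, and fix $B,\eta>0$. If $r\le\epsilon$ and $W\le\epsilon^{-B}$, then as $\epsilon\to0$,*

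$$
S\gtrsim\epsilon^{-1/2+\eta}. \tag{21}
$$

Here $\gtrsim$ omits a positive factor independent of $\epsilon$ and of the filter. The condition on $W$ holds automatically if $N$ and $1/\sigma$ grow at most as powers of $1/\epsilon$, because microphone noise alone gives $r\ge\sqrt5\,\sigma W/\sqrt N$.

To prove Eq. (21), use units with $k=1$. By Eq. (19), some $|D_m|$ is at least $1/\sqrt{40}$. Average the residual response over rotations by $2\pi j/5$, with phases $e^{-2\pi imj/5}$. This removes the other four harmonics of $H$. It increases neither the rms residual nor $W$, and it leaves at most $5S$ positions. Then divide by $D_m$.

Let $\chi$ be a fixed smooth radial cutoff, supported in $q<1$ and equal to 1 near the origin. The isotropic density of $\vec q$ is at least $1/2\pi$ on the unit disc. Plancherel's theorem therefore gives

$$
\|U-V\|_{L^2}\lesssim\epsilon,\qquad V(\vec\varrho\,)=\sum_sw_s\hat\chi(\vec\varrho-\vec\varrho_s), \tag{22}
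$$

where $U$ is the Fourier transform of $\chi q^2f_d\,e^{im\alpha}$.

Away from the origin, the transform of $q^\nu e^{im\alpha}$ has modulus [21]

$$
2^{\nu+2}\pi\left|\frac{\Gamma\big(1+(|m|+\nu)/2\big)}{\Gamma\big((|m|-\nu)/2\big)}\right|\varrho^{-\nu-2},
$$

where $\Gamma$ now denotes the gamma function. It vanishes exactly when $\nu-|m|$ is a nonnegative even integer. The cutoff changes it only by a rapidly decreasing term.

Write $q^2f_d=q^2-(d+b)q^3+O(q^4)$. The remainder, including its angular factor, has derivatives of order $j$ bounded by multiples of $q^{4-j}$. A dyadic decomposition shows that its transform is $O(\varrho^{-6})$. For $m=\pm1$ the $q^2$ term dominates, and for even $m$ the $q^3$ term does. In every case, $|U|\gtrsim\varrho^{-5}$ at large $\varrho$.

Set $\delta=\epsilon^{-\eta/2}$ and $R=2\delta\sqrt{S+1}$. Discs of radius $\delta$ around the positions cover less than half of the annulus $R<\varrho<2R$. On the uncovered part, $\|U\|_{L^2}\gtrsim R^{-4}$. On the same set, $\|V\|_{L^2}\lesssim\epsilon^{-B}\delta^{-j}$ for every fixed $j$, since $\hat\chi$ decreases rapidly. For large $j$ this is $O(\epsilon)$. Equation (22) now gives $R^{-4}\lesssim\epsilon$, which is Eq. (21).

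### E. Vertical shear components

Equation (1) loses $h_\times$ at the horizon, where this polarization appears only in $h_{xz}$ and $h_{yz}$. No other arrangement of buried test masses extends our main result to these components.

To see this, again set $k=1$. Consider any weighted sum or integral of strain components over underground points, with unit response to uniform $h_{xz}$. Let these points and all microphones lie within a distance $R\ge1$ of the origin. Let the total absolute weight of strain channels and microphones be at most $Y\ge1$.

For $\vec q=(t,0)$, the $xz$ component of $q^2n_in_j$ is $-it|t|$, and all other components are even in $t$. For small $t>0$, the odd part of the residual response is therefore

$$
E_{\rm o}(t)=-it^2-w't+O(YR^3t^3),
$$

where $w'$ comes from the microphones. Eliminating $w'$ gives

$$
E_{\rm o}(2t)-2E_{\rm o}(t)=-2it^2+O(YR^3t^3).
$$

Choosing $t$ to be a small multiple of $1/(YR^3)$, we find

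$$
\max_{q\le k}|E|\gtrsim(YR^3)^{-2}. \tag{23}
$$

Either the size of the installation or its weights must therefore grow as a power of $1/\epsilon$.

## V. Discussion

Within the model considered, cancellation of infrasound NN is not limited by the planar geometry of the array. The obstacle is a long-range coupling between surface pressure and strain. For a single buried tensor detector, it forces the number of microphone positions to grow as a power of the suppression factor. A stack removes this coupling from the horizontal components and reduces the growth to a power of a logarithm. It also accounts for the depth and finite size left open in [8].

The method is compatible with the cancellation of Rayleigh NN. In laterally uniform ground, the potential of a Rayleigh mode at each depth is a direction-independent multiple of its vertical surface displacement. Its NN in the stack is then proportional to $q_x^2\,\mathrm{sinc}(q_xL/2)$. The construction of Section IV, scaled to the Rayleigh wavenumber, applies to a line of vertical seismometers and places no condition on the $a_i$.

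The improvement has costs. It requires arms at several depths, raises the instrument noise, and loses sensitivity to one polarization near the horizon. Equation (21) is asymptotic, so it does not establish whether a stack or a larger microphone array is cheaper at exactly $10^{-5}$.

The bounds also do not show that $10^{-5}$ can be reached at a real site. Like [8], we have neglected wind, topography, cavities and the elastic response of the ground to sound. We expect wind to give corrections of the order of its Mach number. Ground compliance should give corrections of order $(c/c_{\rm S})^2$, with $c_{\rm S}$ the shear-wave speed. Both can reach the percent level and would have to be included in the filter. Wind noise in the microphones, their calibration, and NN from advected temperature fluctuations [2,6] are separate problems. Extending Eq. (3) to a moving atmosphere over elastic ground is the natural next step.
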